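\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact phase diagram of attractive fermions in spin-split traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground-state phase diagram of a balanced one-dimensional Fermi gas whose two attracting spin components sit in displaced harmonic traps. The result holds at all couplings and separations in the limit of large atom number. Starting from the Bethe ansatz equation of state, with no mean-field approximation, we show that exactly five shell structures occur and that two critical couplings fix the order in which they appear. The partially polarized shell, which carries oscillatory pairing, exists in a single window of separations. This window closes when the pair binding energy exceeds about three times the Fermi energy. At weak coupling it opens at an exponentially small separation, which we obtain together with its prefactor. We also show that such a shell requires a minimum number of atoms in every smooth convex trap.
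\end{abstract}

\maketitle

\section{Introduction}

A mismatch between the Fermi surfaces of two attracting species can make the pair amplitude oscillate in space, as predicted by Fulde and Ferrell and by Larkin and Ovchinnikov (FFLO)~\cite{FF,LO}. One dimension (1D) is a particularly favorable setting. There the Bethe ansatz~\cite{GY} gives a fully paired (FP), a partially polarized (PP) and a fully polarized (FPo) phase~\cite{Orso,Hu,Guan}. The PP phase has FFLO correlations~\cite{Yang,Zhao,Lee}, and its density profile has been measured in cold atoms~\cite{Liao}.

A mismatch can also be created locally in a balanced gas, by pulling the two components apart. Recati \emph{et al.}\ studied this in three dimensions~\cite{Recati}. Sun, Meyer, Sheehy and Vishveshwara proposed the 1D version, the spin-split trap, as a source of FFLO pairing~\cite{Sun}. From a local density picture and Bogoliubov--de Gennes (BdG) numerics for 40 atoms per spin state, they concluded that all three phases coexist once the separation passes a critical value. Recently Dobrzyniecki and Busch studied an open Hubbard chain in a spin-dependent linear potential with the density-matrix renormalization group~\cite{DB}. They found that pairs break one at a time, estimated the gradients at which this starts and ends, and checked that the steps survive harmonic confinement. To our knowledge, the exact phase boundaries of the spin-split trap have not been determined, nor has it been settled whether splitting always produces an FFLO region.

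In this article we solve both problems at zero temperature and large atom number. We consider $N$ atoms of each spin $\sigma=\pm$, with contact coupling $g<0$, in the potentials
\begin{equation}
V_\sigma(z)=\tfrac12 m\omega_z^2(z-\sigma d)^2 .
\end{equation}
With $R_z=\sqrt{2N\hbar/m\omega_z}$ and the pair binding energy $\epsilon_b=mg^2/4\hbar^2$, the two parameters are
\begin{equation}
\tilde d=\frac{d}{R_z},\qquad
\tilde g=\frac{|g|}{\hbar\omega_zR_z}=\sqrt{\frac{2\epsilon_b}{N\hbar\omega_z}} .
\end{equation}
We let $N\to\infty$ at fixed $\tilde g$ and $\tilde d$.

\begin{table}[b]
\caption{The five shell structures, listed outward from the center. The half $z<0$ is the spin-flipped mirror image of the half $z>0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Type & Shells & FFLO region\\ \hline
I & FP & no\\
II & FP, PP, FP & yes\\
III & FP, PP, FPo & yes\\
IV & FP, vacuum, FPo & no\\
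V & vacuum, FPo & no
\end{tabular}
\end{ruledtabular}
\end{table}

Our main result is that the cloud always has one of the five structures in Table~\ref{tab}, and that with increasing $d$ it passes through them as follows:
\begin{equation}
\begin{aligned}
\tilde g<\tilde g_1:&\quad
{\rm I}\xrightarrow{d_c}{\rm II}\xrightarrow{d_1}{\rm III}\xrightarrow{d_2}{\rm IV}\xrightarrow{d_s}{\rm V},\\
\tilde g_1<\tilde g<\tilde g_2:&\quad
{\rm I}\xrightarrow{d_c}{\rm IV}\xrightarrow{d_1}{\rm III}\xrightarrow{d_2}{\rm IV}\xrightarrow{d_s}{\rm V},\\
\tilde g>\tilde g_2:&\quad
{\rm I}\xrightarrow{d_c}{\rm IV}\xrightarrow{d_s}{\rm V}.
\end{aligned}
\label{main}
\end{equation}
The critical couplings are pure numbers, which satisfy
\begin{equation}
2.17<\tilde g_1<2.25,\qquad 2.46<\tilde g_2<2.52 .
\label{gvalues}
\end{equation}
Thus the three-phase cloud of Ref.~\cite{Sun}, type III, occurs only for $d_1<d<d_2$. For $\tilde g>\tilde g_2$, no separation produces an FFLO region. We give exact equations for all four separations. We take two things from the literature: the Bethe ansatz equation of state of the uniform gas, with its weak-coupling limit, and the FFLO character of its PP phase.

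\section{Local density approximation}
\label{sec:lda}

We measure energies in units of $2\epsilon_b$ and densities in units of $m|g|/\hbar^2$. Let $\mu=(\mu_\uparrow+\mu_\downarrow)/2$, $h=(\mu_\uparrow-\mu_\downarrow)/2$ and $\nu=\mu+\frac14$. We write $t_+=\max(t,0)$ and
\begin{equation}
a_j(\lambda)=\frac{2j}{\pi(j^2+4\lambda^2)},\quad
F(t)=\int a_1(k)\,(t-k^2)_+\,dk .
\end{equation}
Note that $0\le F'<1$ and $F(t)\le t_+$.

The results we use for the uniform gas are the following~\cite{Orso,Hu,Guan}. The pressure $p(\mu,h)$ is convex, even in $h$ and continuously differentiable. It gives the density $\rho=\rho_\uparrow+\rho_\downarrow=\partial_\mu p$ and the magnetization $M=\rho_\uparrow-\rho_\downarrow=\partial_hp$. For $h\ge0$,
\begin{align}
M>0&\iff h>h_1(\nu),\label{condM}\\
\rho_\downarrow>0&\iff 2\nu>F(\mu+h).\label{condP}
\end{align}
The critical field $h_1$ is positive. It equals $\frac14-\nu$ for $\nu\le0$, and half the spin gap, Eq.~(\ref{h1}), for $\nu>0$.

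The gas is PP if both conditions hold and empty if neither does. If only (\ref{condM}) holds it is FPo, with $\rho=\sqrt{\mu+h}/\pi$. If only (\ref{condP}) holds it is FP, with $\rho=2n(\nu)$ and $n$ given by Eq.~(\ref{bethe}). The four regions meet at the point $O$, where $\nu=0$ and $h=\frac14$.

The shell structure is controlled by one further property, which we prove in Sec.~\ref{sec:micro}:
\begin{equation}
h_1\ \text{is convex and } C^1,\qquad -1\le h_1'<0 .
\label{convex}
\end{equation}

In the local density approximation (LDA) the cloud traces a parabola in the $(h,\mu)$ plane~\cite{Sun}. In terms of $x=\hbar\omega_zz/|g|$ and $\delta=\hbar\omega_zd/|g|=\tilde d/\tilde g$, the local chemical potentials are $\mu_\sigma=\mu_0-(x-\sigma\delta)^2$. Hence
\begin{equation}
\nu=\nu_0-x^2,\quad h=2\delta x,\quad \nu_0=\mu_0-\delta^2+\tfrac14 .
\end{equation}
Take $\delta>0$ and $x\ge0$. Unpaired atoms are present where $u>0$, and pairs are present where $v>0$, with
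\begin{align}
u(x)&=2\delta x-h_1(\nu_0-x^2),\\
v(x)&=2(\nu_0-x^2)-F\big(\mu_0-(x-\delta)^2\big).
\end{align}
By (\ref{convex}), $u$ is strictly concave, and $u(0)<0$. The magnetized region is therefore empty or a single interval away from the center. Also $v'=-4x+2(x-\delta)F'<0$ for $x>0$, so the pairs occupy a central interval $|x|<x_p$.

If $\nu_0\le0$, then $v\le0$ everywhere and the structure is type V. If $\nu_0>0$, then $v(0)>0$ and there is an FP core. In that case set $x_0=\sqrt{\nu_0}$. For $x\ge x_0$ we have $u=\mu+h=\mu_0-(x-\delta)^2$, so
\begin{equation}
u(x_0)=2\delta x_0-\tfrac14,\qquad u'(x_0)=2(\delta-x_0).
\label{ux0}
\end{equation}

Suppose first that $8\delta x_0>1$. Then $v(x_0)<0$, so $x_p<x_0$. At $x_p$ we have $\mu+h\ge F(\mu+h)=2\nu>0$, which gives $h>\frac14>h_1$. The magnetized interval thus contains $x_p$, and the structure is type III.

Suppose instead that $8\delta x_0\le1$. Then $v(x_0)=0$, so $x_p=x_0$, and $u(x_0)\le0$. If there is no magnetized interval, the structure is type I. Otherwise, concavity and (\ref{ux0}) place the interval inside $x_0$ when $\delta<x_0$ (type II) and outside $x_0$ when $\delta>x_0$ (type IV). At $8\delta x_0=1$ the outer FP shell or the vacuum gap shrinks to a point.

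This proves that Table~\ref{tab} is complete. Type II requires $8\delta^2<8\delta x_0\le1$. Type IV requires $\mu_0>0$, and hence $2\delta^2>\delta^2+x_0^2>\frac14$. Therefore
\begin{equation}
{\rm II}\Rightarrow\delta<1/\sqrt8,\qquad {\rm IV}\Rightarrow\delta>1/\sqrt8 .
\label{IIorIV}
\end{equation}

The value of $\nu_0$ is fixed by the atom number,
\begin{equation}
\Phi(\nu_0,\delta)\equiv\int\rho\,dx=\tilde g^{-2}.
\label{norm}
\end{equation}
Convexity of $p$ makes $\rho$ nondecreasing in $\mu$. The increase is strict in the FP core [see Eq.~(\ref{flow})] and in the FPo clouds. So $\Phi$ is continuous and, where positive, strictly increasing in $\nu_0$, and (\ref{norm}) has a unique solution. In type I, $\Phi$ equals
\begin{equation}
\mathcal N(\nu_0)=2\int_{-x_0}^{x_0}n(\nu_0-x^2)\,dx .
\end{equation}
In type IV it equals $\mathcal N(\nu_0)+\mu_0$, and in type V it equals $\mu_0$.

\section{Microscopic theory}
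\label{sec:micro}

We now supply the three ingredients needed to turn this picture into a phase diagram. They are the exactness of the LDA, the property (\ref{convex}), and bounds on $\mathcal N$. The Hamiltonian is
\begin{equation}
H=\int dz\Big[\sum_\sigma\hat\psi_\sigma^\dagger\Big(-\frac{\hbar^2\partial_z^2}{2m}+V_\sigma\Big)\hat\psi_\sigma+g\hat\rho_\uparrow\hat\rho_\downarrow\Big].
\end{equation}
In our units, with $y=m|g|z/\hbar^2$, its kinetic and interaction parts are $T-2cW$. Here $W=\int\hat\rho_\uparrow\hat\rho_\downarrow\,dy$ and $c=1$. The trap depends on $x=\kappa y$, where $\kappa=1/(2N\tilde g^2)\to0$.

We first show that the ground-state densities, averaged against any smooth compactly supported function of $x$, converge to the LDA profiles. The argument combines standard tools from Thomas--Fermi theory~\cite{LS}, sliding localization~\cite{CLY} and localization in Fock space~\cite{Lewin}. We include it for completeness.

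Let $\Omega_\ell$ be the lowest eigenvalue of $T-2cW-\sum_\sigma\mu_\sigma\hat N_\sigma$ in a hard-wall box of length $\ell$. Placing boxes side by side shows that $\Omega_\ell$ is subadditive, so $-\Omega_\ell/\ell$ converges to its supremum $p_D(\mu_\sigma;c)$. Hard-wall states are admissible on a ring, so $0\le p_D\le p$. Being finite and convex, $p_D$ is continuous.

Take a smooth function $0\le\theta\le1$ supported in $[0,1]$, and put $J_k=\int\theta^k$ and $C=\int\theta'^2/J_2$. Any state defines a state in the box $[y_0,y_0+\ell]$, whose reduced density matrices are the original ones multiplied by $\theta((y-y_0)/\ell)$ in each argument~\cite{Lewin}. Integration with the measure $dy_0/\ell J_2$ reproduces the densities, multiplies $\langle W\rangle$ by $J_4/J_2$, and raises $\langle T\rangle$ by $C/\ell^2$ per atom. Therefore
\begin{multline}
\Big\langle T-2W-\sum_\sigma\int\mu_\sigma\hat\rho_\sigma\,dy\Big\rangle\\
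\ge-\frac1{J_2}\int dy_0\;p_D\big(\bar\mu_\sigma(y_0);J_2/J_4\big),
\label{slide}
\end{multline}
where $\bar\mu_\sigma$ is $C/\ell^2$ plus the maximum of $\mu_\sigma$ in the box.

Let the system size go to infinity, then $\ell\to\infty$, and then $\theta\to1$. On a ring with constant $\mu_\sigma$, Eq.~(\ref{slide}) gives $p\le p_D$, so $p_D=p$. In the trap it shows that $\kappa$ times the left side is at least $-\int p\,dx-o(1)$.

For a matching upper bound, tile the line with boxes of length $\ell$. In each box at $y>0$, place a ground state for the local chemical potentials, with definite atom numbers. Place its spin-flipped mirror image at $y<0$. The convex functions $-\Omega_\ell/\ell$ converge locally uniformly to the differentiable function $p$, so their slopes converge as well. As $\kappa\to0$ and then $\ell\to\infty$, this state attains the lower bound and contains $N+o(N)$ atoms of each spin.

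We correct the number by emptying mirror pairs of boxes and adding atoms of each spin in separate empty intervals of length $1/\kappa$. Both steps cost a bounded energy per atom. For the first step this holds because convexity bounds $-\Omega_\ell$ by a constant times the number of atoms in the box. Hence $\kappa\langle H-2\mu_0N\rangle\to-\int p\,dx$ in the true ground state.

Now apply (\ref{slide}) to that state with $\mu_\sigma+t\phi_\sigma(x)$ in place of $\mu_\sigma$, and subtract. This gives
\begin{multline}
t\kappa\sum_\sigma\int\phi_\sigma\langle\hat\rho_\sigma\rangle\,dy\\
\le\int\big[p(\mu_\sigma+t\phi_\sigma)-p(\mu_\sigma)\big]dx+o(1).
\end{multline}
Letting $N\to\infty$ and then $t\to0$ from both sides proves the convergence of the densities.

We next prove (\ref{convex}). Let $A$ be convolution with $a_2$ on $[-B,B]$, and let $\langle\cdot,\cdot\rangle$ be the scalar product on that interval. The FP phase is described by~\cite{Orso,Guan}
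\begin{gather}
(1+A)\xi=1,\qquad \pi n=\langle1,\xi\rangle,\label{bethe}\\
(1+A)e=2(\nu-\lambda^2),\qquad e(\pm B)=0,\\
h_1=\tfrac14-\nu+\langle a_1,e\rangle .\label{h1}
\end{gather}
Here $\xi$ is the dressed charge and $-e$ is the dressed energy of a pair. We also define $w=(1+A)^{-1}a_1$ and write $\xi_B=\xi(B)$.

Extend $\xi$ and $w$ to the whole line by their equations, and invert $1+a_2*$ by Fourier transformation. This is a standard step for spin chains~\cite{Griffiths}. The transform of $a_j$ is $e^{-j|\omega|/2}$, and one finds
\begin{equation}
\xi=\tfrac12+K*(\chi\xi),\qquad w=G+K*(\chi w).
\label{outer}
\end{equation}
Here $\chi$ is the indicator of $|\lambda|>B$, $G=1/(2\cosh\pi\lambda)$ and $K=G*a_1$. The kernel $K$ is positive with integral $\frac12$. Iterating (\ref{outer}) therefore gives $\xi\ge\frac12$ and $w\ge G>0$. Equation~(\ref{bethe}) then gives $\xi\le1$.

We also need the familiar dressed-charge identities~\cite{KBI}, which we rederive. Put $r_\pm=(1+A)^{-1}a_2(\lambda\mp B)$. If $(1+A)\varphi_i=\psi_i$, with $\psi_i$ even and independent of $B$, then $\partial_B\varphi_i=-\varphi_i(B)(r_++r_-)$. It follows that
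\begin{equation}
\frac{d}{dB}\langle\psi_1,\varphi_2\rangle=2\varphi_1(B)\varphi_2(B).
\label{hadamard}
\end{equation}

Integration by parts gives $\xi'=\xi_B(r_+-r_-)$ and $e'=-4\zeta$, where $\zeta=(1+A)^{-1}\lambda$. Evaluating $\langle\lambda,\xi'\rangle$ in two ways gives $2B\xi_B-\pi n=2\xi_B[B-\zeta(B)]$, that is, $\pi n=2\xi_B\zeta(B)$. Since $e(\pm B)=0$, we have $\partial_Be=2\xi\,d\nu/dB$. Differentiating $e(B)=0$ then gives $d\nu/dB=2\zeta(B)/\xi_B$. Altogether,
\begin{equation}
\frac{dn}{dB}=\frac{2\xi_B^2}{\pi},\quad
\frac{d\nu}{dB}=\frac{\pi n}{\xi_B^2},\quad
\frac{d\ln\xi_B}{dB}=-2r_-(B).
\label{flow}
\end{equation}
In particular, $\nu$ increases from $0$ to $\infty$ with $B$.

Equation~(\ref{h1}) now gives $h_1'=-1+2\langle a_1,\xi\rangle$, which tends to $-1$ as $\nu\to0$. Using $a_1=G+a_2*G$ and (\ref{hadamard}), we obtain
\begin{equation}
h_1'=-2\int\chi G\xi\,d\lambda<0,\qquad
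h_1''=\frac{4w(B)\xi_B^3}{\pi n}>0 .
\end{equation}
This proves (\ref{convex}).

Finally we bound $\mathcal N$. Set $\alpha=2/\pi$ and $s=\sqrt\nu$. By (\ref{flow}),
\begin{equation}
n'(\nu)=\alpha^2\xi_B^4/2n ,
\label{nprime}
\end{equation}
so $n\le\alpha s$ and $\mathcal N(\nu)\le2\nu$ for all $\nu$.

For sharper bounds at $n<1$, define $b$ by $\alpha/n=\alpha+1/b$, so that $\pi n=2b(1-n)$. Since $a_2\le1/\pi$, we have $\xi\ge1-n$, and hence $B\le b$. Placing the weight of $\xi-(1-n)$ at $|\lambda|=B$ gives
\begin{equation}
\frac{\langle\lambda^2,\xi\rangle}{1-n}\le\tfrac23B^3+2B^2(b-B)\le\tfrac23b^3 .
\end{equation}
The inequality $a_2(\lambda)\ge(1-\lambda^2)/\pi$ gives $\xi_B\le1-n+nB^2+\langle\lambda^2,\xi\rangle/\pi$. Thus
\begin{equation}
1\le\frac{\xi_B}{1-n}\le1+\tfrac43\alpha b^3 .
\end{equation}
Equation~(\ref{nprime}) can be written as
\begin{equation}
\frac{d\nu}{db}=2b(1+\alpha b)\Big(\frac{1-n}{\xi_B}\Big)^4 .
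\end{equation}
The right side is at most $2b(1+\alpha b)$. It is at least $2b(1+\alpha b)(1-\frac{16}3\alpha b^3)$, which exceeds $2b$ for $0<b\le\frac38$.

For $\nu\le\frac18$, integration gives $b\le s\le b(1+\alpha b/3)$, and so
\begin{equation}
\frac{\alpha s}{1+\frac43\alpha s}\le n\le\frac{\alpha s}{1+\alpha s}.
\label{nbounds}
\end{equation}
Now $\mathcal N/2\nu$ is the average of $n/\alpha s$, evaluated at $\nu(1-t^2)$, with weight $(4/\pi)\sqrt{1-t^2}$ on $0<t<1$. Under this weight, $\sqrt{1-t^2}$ has mean $8/3\pi$ and $1-t^2$ has mean $\frac34$. Apply Jensen's inequality to the lower bound in (\ref{nbounds}), and $(1+q)^{-1}\le1-q+q^2$ to the upper bound. For $\nu\le\frac18$ this gives
\begin{equation}
\frac{1}{1+0.721s}\le\frac{\mathcal N(\nu)}{2\nu}\le1-0.540s+0.304s^2 .
\label{Nbounds}
\end{equation}

In the same range,
\begin{equation}
\nu^2\mathcal N'(\nu)\ \text{increases from }0 .
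\label{mono}
\end{equation}
Since $\mathcal N'=4\sqrt\nu\int_0^1n'(\nu-\nu t^2)\,dt$, it suffices to show that $\nu^{5/2}n'$ increases. By (\ref{nprime}) and (\ref{nbounds}), $d\ln n/d\ln\nu\le\frac12(1+\frac43\alpha s)^2<0.85$. The supremum norm of $A$ is at most $\alpha B\le\alpha s$, so $|r_-|\le1/[\pi(1-\alpha s)]<0.411$. Also $\nu\,dB/d\nu\le\nu/\pi n<0.23$, so (\ref{flow}) gives $|d\ln\xi_B/d\ln\nu|<0.19$. The logarithmic derivative of $\nu^{5/2}n'$ therefore exceeds $2.5-4(0.19)-0.85>0$, as required.

\section{Results}

We can now locate each boundary by comparing $\tilde g^{-2}$ with the value of $\Phi$ on it. Type V occurs when $\nu_0\le0$, that is, when $\tilde g^{-2}\le\Phi(0,\delta)=(\delta^2-\frac14)_+$. The last pairs therefore disappear at
\begin{equation}
\tilde d_s=\sqrt{1+\tilde g^2/4}.
\label{ds}
\end{equation}

To find where the first pairs break, define $\nu_*$ by $\mathcal N(\nu_*)=\tilde g^{-2}$. Type I requires $\nu_0=\nu_*$ and $u\le0$ everywhere. Conversely, if $u\le0$ for $\nu_0=\nu_*$, then $\nu_*$ is the unique solution of (\ref{norm}). So type I occurs exactly when $\delta\le\delta_c$, where
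\begin{equation}
\delta_c=\frac{\tilde d_c}{\tilde g}=\min_{x>0}\frac{h_1(\nu_*-x^2)}{2x}.
\label{dc}
\end{equation}

We define the first critical coupling by
\begin{equation}
\tilde g_1^{-2}=\mathcal N(1/8).
\end{equation}
For $\tilde g<\tilde g_1$ we have $\nu_*>\frac18$, and the choice $x=\sqrt{\nu_*}$ in (\ref{dc}) gives $\delta_c<1/\sqrt8$. For $\tilde g\ge\tilde g_1$, take $\delta^2=\frac14-\nu_*\ge\nu_*$. Then $u=u'=0$ at $x=\delta$, and concavity gives
\begin{equation}
\delta_c=\sqrt{\tfrac14-\nu_*}\ge1/\sqrt8 .
\label{dcstrong}
\end{equation}

Type III occurs when $8\delta x_0>1$. This is equivalent to
\begin{equation}
\tilde g^{-2}>\Theta(\delta)\equiv\Phi\big(1/64\delta^2,\delta\big),
\label{window}
\end{equation}
where $\Theta$ is the reduced atom number of the parabola through $O$. We show that $\Theta$ has a single minimum.

For $\delta\le1/\sqrt8$, this parabola has no atoms beyond $x_0=1/8\delta$. Substituting $x=x_0t$ gives
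\begin{equation}
\Theta=x_0\int_{-1}^{1}\rho\big(\nu=x_0^2(1-t^2),\,h=t/4\big)\,dt .
\label{theta1}
\end{equation}
The field in the integrand does not depend on $x_0$, and $\rho$ is nondecreasing in $\nu$. Hence $\Theta$ decreases strictly with $\delta$, from $\infty$ to $\tilde g_1^{-2}$.

For $\delta\ge1/\sqrt8$, the parabola has no PP shell, and
\begin{equation}
\Theta=\mathcal N(x_0^2)+\Big(\frac1{8x_0}-x_0\Big)^2,\qquad \nu_0=x_0^2\le\tfrac18 .
\label{theta2}
\end{equation}
Here $\nu_0^2\,d\Theta/d\nu_0=\nu_0^2(\mathcal N'+1)-\frac1{64}$. By (\ref{mono}) this increases strictly, from $-\frac1{64}$ to the positive value $\mathcal N'(\frac18)/64$. So $\Theta$ continues to fall until some $\delta_m>1/\sqrt8$, and then rises strictly to infinity. Its minimum defines the second critical coupling,
\begin{equation}
\tilde g_2^{-2}=\Theta(\delta_m)<\tilde g_1^{-2}.
\end{equation}

It follows that type III never occurs for $\tilde g\ge\tilde g_2$. For $\tilde g<\tilde g_2$, it occurs precisely between the two roots $\delta_1<\delta_m<\delta_2$ of $\Theta(\delta)=\tilde g^{-2}$, and $\tilde d_{1,2}=\tilde g\delta_{1,2}$. Moreover, $\delta_1<1/\sqrt8$ if and only if $\tilde g<\tilde g_1$. Since $\nu_0>0$ at $\delta_2$, we have $\delta_2<\delta_s\equiv\tilde d_s/\tilde g$.

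At $\delta_1$, Eq.~(\ref{ux0}) gives $u(x_0)=0$ and, unless $\tilde g=\tilde g_1$, $u'(x_0)\ne0$. The cloud is then already magnetized, so $\delta_c<\delta_1$. (At $\tilde g=\tilde g_1$ the two coincide.) All remaining separations between $\delta_c$ and $\delta_s$ are of type II or IV, and (\ref{IIorIV}) decides which. This proves Eq.~(\ref{main}).

The numerical bounds (\ref{gvalues}) follow from (\ref{Nbounds}). At $\nu=\frac18$ it gives $0.199<\tilde g_1^{-2}<0.212$. Inserting its upper bound in (\ref{theta2}) at $x_0=0.28$ gives $\tilde g_2^{-2}<0.1646$. Inserting its lower bound gives a function of $x_0$ whose second derivative is at least $2$. At $x_0=0.28$ this function exceeds $0.15815$, and its slope is below $0.01$ in modulus. Hence $\tilde g_2^{-2}>0.1581$.

The loss of the FFLO shell has a simple origin. Pairs are centered at $z=0$, while unpaired atoms are centered at $z=\pm d$. Breaking a tightly bound pair requires $m\omega_z^2d^2\simeq\epsilon_b$, which places the fragments outside the paired core. Indeed, (\ref{dcstrong}) and (\ref{Nbounds}) give
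\begin{equation}
\tilde d_c^{\,2}=\frac{\tilde g^2}{4}-\frac12+O(1/\tilde g),\qquad \tilde g\to\infty .
\end{equation}
For $\tilde g_1<\tilde g<\tilde g_2$, the detached clouds grow fast enough to reach the core at $d_1$. They detach again at $d_2$, so pulling the traps apart first closes the vacuum gap and then reopens it.

At weak coupling we use the known limits~\cite{KO,Fuchs}
\begin{equation}
\frac{2h_1}{\pi^2n^2}\simeq\frac{16}{\pi}\sqrt{\frac\gamma\pi}\,e^{-\pi^2/2\gamma},\quad
\nu=\pi^2n^2-2n+o(n),
\end{equation}
where $\gamma=1/2n\to0$. The second gives $\pi n=\sqrt\nu+1/\pi+o(1)$, so
\begin{equation}
h_1\simeq\frac{4\sqrt2}{\pi e}\,\nu^{3/4}e^{-\pi\sqrt\nu},\quad
\sqrt{\nu_*}=\frac1{\tilde g}-\frac2{\pi^2}+o(1).
\end{equation}
Put $x=\nu_*^{1/4}t$ in (\ref{dc}). Then $h_1(\nu_*-x^2)/h_1(\nu_*)\to e^{\pi t^2/2}$, and $e^{\pi t^2/2}/t$ has the minimum $\sqrt{\pi e}$ at $t^2=1/\pi$. This determines the global minimum in (\ref{dc}), because concavity of $u$ makes the sublevel sets intervals. We obtain
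\begin{equation}
\tilde d_c\simeq\sqrt{\frac{8}{\pi e}}\;e^{2/\pi}e^{-\pi/\tilde g}\approx1.83\,e^{-\pi/\tilde g}.
\label{dcweak}
\end{equation}
The FFLO shell appears at $z\simeq R_z\sqrt{\tilde g/\pi}$, deep inside the cloud, where the spin gap is small.

For $|h|\le\frac14$ we have $p(\mu,0)\le p(\mu,h)\le p(\mu+\frac14,0)$, so convexity gives $\rho\simeq2\sqrt\nu/\pi$ at large $\nu$. Equations~(\ref{theta1}) and (\ref{theta2}) then yield, as $\tilde g\to0$,
\begin{equation}
\tilde d_1\simeq\frac{\tilde g^2}{8},\qquad
\tilde d_2^{\,2}=\tilde d_s^{\,2}-\frac{3\tilde g^4}{64}+O(\tilde g^5).
\end{equation}
The onset at $d_c$ thus lies far below the first three-phase cloud at $d_1$. The linear dependence of $\tilde d_c$ on $\tilde g$ found near $\tilde g=1$ in Ref.~\cite{Sun} does not extend to weak coupling.

At $\tilde g=1$ itself, Eqs.~(\ref{ds}), (\ref{theta2}) and (\ref{Nbounds}) give $\tilde d_2=1.10$ and $\tilde d_s=1.12$. Equation~(\ref{dc}) and $\mathcal N\le2\nu$ give $\tilde d_c\le\tilde g^2/4\sqrt2<0.177$, while extrapolating (\ref{dcweak}) suggests about $0.08$. The BdG value at $N=40$ is $0.18$~\cite{Sun}. The difference involves both correlation and finite-size effects, which we have not separated.

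In the PP phase, pair correlations oscillate with wave number $\pi|M|$~\cite{Yang,Zhao,Lee}. The number of half periods across the cloud is therefore $N_{\rm osc}=\int_{\rm PP}|M|\,dz$. This is the counterpart of the BdG node count. As $\tilde g\to0$ at fixed $\tilde d<1$, the densities become ideal-gas semicircles, and the PP region fills their overlap $|z|<R_z-d$. With $S(t)=(2/\pi)\int_0^t\sqrt{1-q^2}\,dq$,
\begin{equation}
N_{\rm osc}/N\to2S(1-2\tilde d)+4S(\tilde d)-1 .
\end{equation}
The derivative vanishes at $\tilde d=1-2\tilde d$. So in this limit the count peaks at $d=R_z/3$, where $N_{\rm osc}=0.249N$.

The main conclusions do not depend on the trap being harmonic. Take $V_\sigma=V(x)-\sigma fx$, where $V$ is even, convex and continuously differentiable, with $V(0)=0$ and $V/|x|\to\infty$. Then $u=fx-h_1(\nu_0-V)$ is still concave, and $v'=-(2-F')V'-fF'\le0$ for $x>0$. So Table~\ref{tab} remains complete.

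Moreover, a PP shell requires $\Phi$ to exceed a positive constant that depends only on $V$. Suppose on the contrary that $\Phi\to0$ along a sequence of clouds with PP shells. Each has $\nu_0>0$, so
\begin{equation}
\Phi\ge\Phi|_{\nu_0=0}=\frac2\pi\int_0^\infty\big[fx-V(x)-\tfrac14\big]_+^{1/2}dx .
\label{general}
\end{equation}
Thus $f$ stays bounded. It follows that $\nu_0\to0$, since otherwise the FP core would keep $\Phi$ away from zero. The point $x_0>0$ defined by $V(x_0)=\nu_0$ then tends to the half-width $L$ of the set where $V=0$.

A PP shell requires $fx_0>h_1(\nu_0)\ge\frac14-\nu_0$. This is impossible for $L=0$, and for $L>0$ it gives $\liminf f\ge1/4L$. The bracket in (\ref{general}) is then at least $(x-L)/4L-V(x)-o(1)$. Because $V'(L)=0$, this is positive on a fixed interval beyond $L$, contradicting $\Phi\to0$.

In any power-law trap $|z|^\beta$ with $\beta>1$, $\Phi\to0$ as $|g|\to\infty$ at fixed atom number and trap strength. Each such trap therefore loses its FFLO shell above a finite coupling. Hard walls, as in Ref.~\cite{DB}, escape this conclusion. There $\nu$ is constant, so no vacuum gap can separate pairs from unpaired atoms.

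\section{Experimental aspects}

For given $g$ and $\omega_z$, some separation produces an FFLO shell if and only if
\begin{equation}
N>N_{\min}=\frac{2}{\tilde g_2^2}\frac{\epsilon_b}{\hbar\omega_z},\qquad
0.316<\frac{2}{\tilde g_2^2}<0.330 .
\end{equation}
This condition matters in practice. The central tube in Ref.~\cite{Liao} had $N\simeq120$, an axial oscillator length of $5.3\times10^4$ Bohr radii, and a 1D scattering length of $2099$ Bohr radii. In the contact model these give $\epsilon_b/\hbar\omega_z\simeq640$ and $\tilde g\simeq3.3$. Splitting that trap would produce no FFLO shell, since a little over 200 atoms per spin state are needed. Reference~\cite{Liao} reports that the true binding energy lies 35\% below the contact value. This correction is outside our model and would move the system toward the threshold. Weaker attraction or tighter axial confinement lowers $N_{\min}$.

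The five structures can be told apart from spin-resolved densities alone. Type II has an unpolarized rim around a magnetized shell, and type IV has a gap in the total density. In type IV, each detached cloud holds a fraction $\tilde g^2\mu_0$ of its species, where $\mathcal N(\mu_0+\frac14-\delta^2)+\mu_0=\tilde g^{-2}$. At strong coupling this fraction is $\frac13(1+2\tilde d^2-\tilde g^2/2)+O(1/\tilde g)$.

In an array of identical tubes, $\delta$ is the same in every tube. By (\ref{window}), the tubes of type III are those with $N>2\Theta(\delta)\epsilon_b/\hbar\omega_z$. Locating them as $d$ is varied measures $\Theta$, and hence $\tilde g_2$.

Finite atom number and temperature will round all of these boundaries, and we have not calculated that rounding. We expect (\ref{dcweak}) to require both $\hbar\omega_z$ and $k_BT$ to be small compared with the spin gap at the center.

\section{Conclusion}

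We have obtained the complete large-$N$ ground-state phase diagram of the spin-split trap from the exact equation of state. Convexity of the spin gap limits the cloud to five shell structures, and the single minimum of $\Theta$ confines oscillatory pairing to one window of separations. At weak coupling, this window opens exponentially early and deep inside the cloud. Above $\tilde g_2\simeq2.5$ it is absent, because broken pairs leave the paired core altogether. Natural next steps are the finite-$N$ corrections near the point $O$ and a direct calculation of pair correlations across the narrow shells found near $\tilde g_2$.

\end{document}
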